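\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\near}{\mathbb{T}_j^{\mathrm{near}}}
\newcommand{\far}{\mathbb{T}_j^{\mathrm{far}}}

\title{A cone restriction estimate by counting triples of planks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the restriction theorem of Ou and Wang for the truncated cone in $\R^n$, for every $n\geq 3$. It includes the sharp range for $n=3,4,5$, and gives a slightly larger range than theirs for even $n\geq 6$. Polynomial partitioning is replaced by an elementary count of the triples of wave packets that have a common point. Beyond textbook facts, the only result quoted is the Bourgain--Demeter decoupling theorem, which the original proof also uses.
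\end{abstract}
\maketitle

\section{Introduction and main results}

The purpose of this article is to give a simple proof of the cone restriction theorem of Ou and Wang \cite[Theorem 1]{OW}, and with it of the five-dimensional case of the following conjecture of Stein \cite{Stein}.

For a function $f$ on the annulus $\mathbb{A}=\{\xi\in\R^{n-1}:1\leq|\xi|\leq 2\}$, let
\[
Ef(x)=\int_{\mathbb{A}}e^{i(x_1\xi_1+\dots+x_{n-1}\xi_{n-1}+x_n|\xi|)}f(\xi)\,d\xi .
\]
This is the extension operator of the truncated cone $\mathcal{C}=\{(\xi,|\xi|):\xi\in\mathbb{A}\}$.

\begin{conjecture}[Cone restriction conjecture]\label{conj}
If $n\geq 3$ and $p>\frac{2(n-1)}{n-2}$, then $E$ is bounded from $L^p(\mathbb{A})$ to $L^p(\R^n)$.
\end{conjecture}

Barcelo \cite{Barcelo} settled the case $n=3$ and Wolff \cite{Wolff} the case $n=4$. Ou and Wang proved that $E$ is bounded for $p>4$ when $n=3$, for $p>2\cdot\frac{3n+1}{3n-3}$ when $n>3$ is odd, and for $p>2\cdot\frac{3n}{3n-4}$ when $n>3$ is even. We prove the following statement.

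\begin{theorem}\label{main}
Let $n\geq 3$. Then $\|Ef\|_{L^p(\R^n)}\leq C_p\|f\|_{L^p(\mathbb{A})}$ for all $f\in L^p(\mathbb{A})$, provided that
\[
p>p_n:=\max\Big\{2\cdot\frac{n-1}{n-2},\ 2\cdot\frac{3n+1}{3n-3}\Big\}.
\]
\end{theorem}

Here $p_3=4$, $p_4=3$, and $p_n=2+\frac{8}{3n-3}$ for $n\geq 5$. So the range is that of \cite{OW} when $n$ is odd or $n=4$. For even $n\geq 6$ it contains their range $p>2+\frac{8}{3n-4}$. The same proof gives estimates off the diagonal.

\begin{theorem}\label{mainpq}
Let $n\geq 3$, $p>p_n$ and $q'<\frac{n-2}{n}p$. Then $\|Ef\|_{L^p(\R^n)}\leq C_{p,q}\|f\|_{L^q(\mathbb{A})}$ for all $f\in L^q(\mathbb{A})$.
\end{theorem}

The Knapp example requires $q'\leq\frac{n-2}{n}p$. We do not treat the case of equality, part of which is covered by \cite[Theorem 2]{OW}.

The proof in \cite{OW} rests on a $k$-broad estimate with $k$ about $n/2$. That estimate needs polynomial partitioning on varieties of each dimension, a comparison of wave packets at two scales, and transverse equidistribution. X.~Wang \cite{XW} added the nested polynomial Wolff axioms and obtained a better range for large $n$. Temur \cite{Temur} has recently proved the corresponding $k$-linear estimate, again by polynomial partitioning. In another direction, a manuscript of OpenAI \cite{OAI} gives a proof of the local smoothing conjecture in all dimensions, based on a Dirichlet problem for a quaternionic determinant equation; see \cite{XW2,Temur2} for accounts. By the implications in \cite{Tao1,Nicola}, local smoothing yields all of Conjecture~\ref{conj}. What we offer is therefore a short proof, and not a new record for the exponent.

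Here is the idea. Let $F$ be a sum of wave packets. Each packet lives on a plank of dimensions $1\times R^{1/2}\times\dots\times R^{1/2}\times R$. Let $W$ be the sum of the indicator functions of the planks, weighted by the squared amplitudes. Decoupling and H\"older's inequality bound $\int|F|^{\bar p}W^{1-\bar p/2}$, where $\bar p=\frac{2n}{n-2}$. To bound $\int|F|^p$ it is then enough to control the third moment of $W$. By induction on scales, we need only consider triples of planks that have separated directions and that meet away from the most crowded part of each plank. Such triples are easy to count, because light rays form no triangles.

Most of the ingredients have earlier sources. Wang and Wu \cite{WW} introduced the plan of proving restriction estimates from refined decoupling \cite{GIOW} and two-ends incidence bounds. The closest earlier work is the paper of Gan, He, Li and Wu \cite{GHLW} on local smoothing. It already combines refined decoupling for planks, hairbrushes of light rays and intersections of three slabs. It works at larger exponents (above $14/5$ in $\R^{4+1}$), and it also uses $k$-broad estimates and an iterative algorithm that makes the broad and two-ends conditions hold together. Our count is a weighted version of Wolff's two-ends argument \cite{Wolff}, with weights in the spirit of Tao \cite{Tao2}. The normalization used in the induction is Guth's \cite{Guth}, the reduction to a trilinear estimate is the simplest case of the method of Bourgain and Guth \cite{BG}, and the removal of the loss $R^\epsilon$ follows Tao \cite{Tao1}.

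Our contribution is the observation that this third moment alone reaches the exponent of Ou and Wang in every dimension, together with a weighted arrangement in which the two main lemmas need no dyadic pigeonholing. No $k$-broad, bilinear or multilinear restriction theorem is quoted, and no Kakeya estimate.

Section~\ref{sec:pre} sets up coordinates and wave packets. Section~\ref{sec:tri} derives a trilinear estimate from two lemmas, which are proved in Sections~\ref{sec:dec} and~\ref{sec:geo}. Section~\ref{sec:lin} deduces Theorems~\ref{main} and~\ref{mainpq}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We put
\[
d=n-2,\qquad p_0=2+\frac{8}{3n-3},\qquad \bar p=\frac{2n}{n-2}.
\]
There are three parameters: a number $0<\epsilon<1/10$, a power of two $K\geq 8$, and a power of four $R$. Unless stated otherwise, $R$ is large in terms of $K$ and $\epsilon$. We write $\delta=R^{-1/2}$.

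Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $n$ and on any subscripts. We write $X\lessapprox Y$ if $X\leq C_{K,\epsilon}R^{C\epsilon}Y$, where $C$ depends only on $n$. The family of dyadic subcubes of $[0,1)^d$ of side $s$ is $\D_s$. The concentric triple of a cube $\tau$ is $3\tau$, and $N_s(X)$ is the closed $s$-neighborhood of $X$.

\subsection{Null coordinates}
Write $z=(x,y,t)\in\R^d\times\R\times\R$, and set
\[
\gamma(\omega)=\big(\omega,1,\tfrac12|\omega|^2\big),\qquad
\E f(z)=\iint e^{irz\cdot\gamma(\omega)}f(\omega,r)\,d\omega\,dr,\qquad
\Omega=[0,1)^d\times[1,2).
\]
The points $r\gamma(\omega)$ lie on $\{|x|^2=2yt\}$, a rotated copy of the light cone. Any small enough piece of $\mathcal{C}$ is carried into $\{r\gamma(\omega):(\omega,r)\in\Omega\}$ by a rotation and a dilation, and the measures involved are comparable. So it suffices to prove both theorems for $\E$ and for $f$ supported in $\Omega$.

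For a dyadic cube $\tau=a+s[0,1)^d$, define the sector and the Lorentz rescaling
\[
\Gamma_\tau=\{r\gamma(\omega):\omega\in3\tau,\ \tfrac12\leq r\leq4\},\qquad
L_\tau z=\big(s(x+ta),\ z\cdot\gamma(a),\ s^2t\big).
\]
Then
\begin{equation}\label{lorentz}
z\cdot\gamma(a+s\omega)=L_\tau z\cdot\gamma(\omega),\qquad \det L_\tau=s^n .
\end{equation}
It follows that $L_\theta=L_{\theta'}L_\tau$ for $\theta\subset\tau$, where $\theta'=s^{-1}(\theta-a)\subset[0,1)^d$. Note that $\|L_{\theta'}\|\lesssim1$. The light ray associated with $a$ has direction $e(a)=(-a,\frac12|a|^2,1)$, and
\begin{equation}\label{null}
e(a)\cdot\gamma(a')=\tfrac12|a-a'|^2 .
\end{equation}

\subsection{Wave packet decomposition}
Call $f$ \emph{$R$-normalized} if it is supported in $\Omega$ and
\[
\|f\|_{L^2(\theta\times\R)}^2\leq|\theta|\qquad\text{for all }\theta\in\D_{R^{-1/2}}.
\]
This holds if $|f|\leq1_\Omega$, and it implies $\|f\|_2\leq1$. Fix such an $f$.

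Let $\psi$ be smooth, equal to $1$ on $\Omega$, and compactly supported in $\Omega^*=(-1,2)^d\times(\frac12,4)$. On $\Omega^*$, the change of variables $\xi=(r\omega,r)$ has Jacobian $\sim1$ and takes values in $[-4,8]^{n-1}$. For $\theta=a+\delta[0,1)^d\in\D_\delta$, we expand the left side below in a Fourier series of period $4\pi$ in $\xi$, and multiply by $\psi$. This gives, in $L^2$,
\[
1_\Omega(\omega,r)f(a+\delta\omega,r)=\sum_{v\in\frac12\mathbb{Z}^{n-1}\times\{0\}}b_{\theta,v}\,\psi(\omega,r)e^{-irv\cdot\gamma(\omega)} .
\]
Let $\T$ be the set of pairs $T=(\theta,v)$ with $b_T\neq0$. We call them \emph{packets}. The \emph{direction} of $T$ is $a_T=a$, and its \emph{mass} is $m_T=|b_T|^2$. Define $f_T$ by letting $f_T(a+\delta\omega,r)$ be the corresponding term of the series. It is supported in $3\theta\times(\frac12,4)$.

For $\U\subset\T$ put
\[
f_\U=\sum_{T\in\U}f_T,\qquad m(\U)=\sum_{T\in\U}m_T,\qquad \U[\tau]=\{(\theta,v)\in\U:\theta\subset\tau\},
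\]
and let $m=m(\T)$. Then $f=f_\T$. Parseval's identity and the bounded overlap of the cubes $3\theta$ give
\begin{equation}\label{mass}
m(\T[\theta])\lesssim1\quad(\theta\in\D_\delta),\qquad \delta^dm\lesssim\|f\|_2^2,\qquad \|f_\U\|_2^2\lesssim\delta^dm(\U).
\end{equation}

Fix a Schwartz function $\eta$ on $\R$ with $|\eta|\geq1$ on $[0,1]$ and Fourier support in $[-1,1]$. The Fourier transform of $\varphi(z)=\eta(t)\E\psi(z)$ is smooth and compactly supported, so $\varphi$ is a Schwartz function. By \eqref{lorentz},
\begin{equation}\label{packet}
F_\U(z):=\sum_{(\theta,v)\in\U}b_{\theta,v}\,\varphi(L_\theta z-v)=\delta^{-d}\eta(t/R)\,\E f_\U(z).
\end{equation}
Also by \eqref{lorentz}, the function $\varphi(L_\tau z-v)$ has Fourier support in $N_{s^2}(\Gamma_\tau)$ for any $\tau\in\D_s$.

To $T=(\theta,v)$ we attach a plank and a weight,
\[
P_T=\{z:|L_\theta z-v|\leq R^{2\epsilon}\},\qquad w_T(z)=\big(1+R^{-\epsilon}|L_\theta z-v|\big)^{-N},
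\]
where $N=2n+n/\epsilon$, and we put $W_\U=\sum_{T\in\U}m_Tw_T$. A change of variables shows that
\begin{equation}\label{tails}
\int w_T\lesssim R^{n/2+n\epsilon},\qquad \int_{\R^n\setminus P_T}w_T\lesssim R^{n/2+n\epsilon-\epsilon(N-n)}=R^{-n/2}.
\end{equation}

Let $\rho=R^{1/2+2\epsilon}$. On $P_T$, the quantity $x+ta_T$ varies by at most $2\rho$, and $z\cdot\gamma(a_T)$ varies by at most $2R^{2\epsilon}$. Both are constant along $e(a_T)$, and together with $t$ they form a coordinate system with bounded distortion. Hence
\begin{equation}\label{tube}
z'-z=(t'-t)e(a_T)+O(\rho)\qquad\text{for }z,z'\in P_T.
\end{equation}
Call $T$ and $T'$ \emph{transverse} if $|a_T-a_{T'}|\geq1/K$. In that case \eqref{tube}, applied to both planks, gives
\begin{equation}\label{diam}
\operatorname{diam}(P_T\cap P_{T'})\lesssim K\rho .
\end{equation}

\section{A trilinear estimate for the cone}\label{sec:tri}

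Divide $\{0\leq t<R\}$ into the slabs
\[
S_j=\{z:(j-1)R/K^2\leq t<jR/K^2\},\qquad 1\leq j\leq K^2.
\]
Three cubes of $\D_{1/K}$ are \emph{separated} if their mutual distances are at least $1/K$. The next theorem gives a trilinear estimate at the exponent $p_0$ once each packet has been deleted from at most three slabs.

\begin{theorem}\label{tri}
Let $f$ be $R$-normalized. There are partitions $\T=\near\sqcup\far$, $1\leq j\leq K^2$, with each packet in at most three of the sets $\near$, such that
\[
\int_{S_j}\prod_{i=1}^3\big|\E f_{\far[\tau_i]}\big|^{p_0/3}\lessapprox\|f\|_2^{1+p_0/2}
\]
for every $j$ and all separated $\tau_1,\tau_2,\tau_3\in\D_{1/K}$.
\end{theorem}

It follows from one analytic lemma and one geometric lemma.

\begin{lemma}[Weighted decoupling]\label{lem:dec}
For every nonempty $\U\subset\T$,
\[
\int_{\R^n}|F_\U|^{\bar p}\,W_\U^{1-\bar p/2}\lessapprox R^{n/2}m(\U).
\]
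\end{lemma}

\begin{lemma}[Counting triples]\label{lem:count}
There are partitions $\T=\near\sqcup\far$, with each packet in at most three of the sets $\near$, such that for every $j$,
\[
\sum m_{T_1}m_{T_2}m_{T_3}\lessapprox m^2 .
\]
The sum runs over pairwise transverse $T_1,T_2,T_3\in\far$ with $P_{T_1}\cap P_{T_2}\cap P_{T_3}\cap S_j\neq\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tri}]
Take the partitions of Lemma~\ref{lem:count}. We may assume that the sets $\U_i=\far[\tau_i]$ are nonempty. Put
\[
G=|F_{\U_1}F_{\U_2}F_{\U_3}|^{1/3},\qquad V=(W_{\U_1}W_{\U_2}W_{\U_3})^{1/3}.
\]
By H\"older's inequality, Lemma~\ref{lem:dec} and \eqref{tails},
\begin{equation}\label{first}
\int G^{\bar p}V^{1-\bar p/2}\lessapprox R^{n/2}m,\qquad \int V\lessapprox R^{n/2}m.
\end{equation}

Next we bound the third moment of $V$. Let $T_i\in\U_i$ have direction $a_i$. By \eqref{null}, the $3\times3$ matrix $\big(e(a_k)\cdot\gamma(a_i)\big)$ has determinant $\frac14\prod_{i<k}|a_i-a_k|^2$. Therefore
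\[
|\gamma(a_1)\wedge\gamma(a_2)\wedge\gamma(a_3)|\gtrsim K^{-6}.
\]
On $P_{T_1}\cap P_{T_2}\cap P_{T_3}$, each of the three functions $z\cdot\gamma(a_i)$ varies by at most $2R^{2\epsilon}$. In view of \eqref{diam}, this set has measure $\lesssim_K R^{6\epsilon}\rho^{n-3}\lessapprox R^{(n-3)/2}$. Since $w_T\leq1$, the integral of $w_{T_1}w_{T_2}w_{T_3}$ over its complement is $O(R^{-n/2})$ by \eqref{tails}. Expanding $V^3$, and using Lemma~\ref{lem:count} and $m\lesssim R^{d/2}$, we get
\begin{equation}\label{third}
\int_{S_j}V^3\lessapprox R^{(n-3)/2}m^2+R^{-n/2}m^3\lesssim R^{n/2}m\cdot R^{-3/2}m .
\end{equation}

It remains to interpolate. Let $\beta=\frac{3n+1}{n+1}\in(1,3)$. Since $1-p_0/\bar p=\frac{2(n+1)}{3n(n-1)}$, we have $(\beta-1)(1-p_0/\bar p)=p_0/2-1$. By \eqref{first}, \eqref{third} and H\"older's inequality,
\[
\int_{S_j}V^\beta\lessapprox R^{n/2}m\,(R^{-3/2}m)^{(\beta-1)/2},
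\]
and then
\[
\int_{S_j}G^{p_0}\leq\Big(\int G^{\bar p}V^{1-\bar p/2}\Big)^{p_0/\bar p}\Big(\int_{S_j}V^\beta\Big)^{1-p_0/\bar p}
\lessapprox R^{n/2}m\,(R^{-3/2}m)^{(p_0-2)/4}.
\]
By \eqref{packet}, the integral in the theorem is at most $R^{-dp_0/2}\int_{S_j}G^{p_0}$. Inserting $m\lesssim R^{d/2}\|f\|_2^2$, we find that it is
\[
\lessapprox R^{1-(3n-3)(p_0-2)/8}\,\|f\|_2^{1+p_0/2}.
\]
The exponent of $R$ is zero by the definition of $p_0$.
\end{proof}

\section{Weighted decoupling}\label{sec:dec}

We quote the decoupling theorem for the cone. It is written here in null coordinates, in the usual form that allows boundedly overlapping sectors.

\begin{theorem}[{\cite[Theorem 1.2]{BD}}]\label{BD}
For each $\sigma\in\D_s$, let $G_\sigma\in L^{\bar p}(\R^n)$ have Fourier support in $N_{2s^2}(\Gamma_\sigma)$. Then for every $\epsilon>0$,
\[
\Big\|\sum_\sigma G_\sigma\Big\|_{\bar p}\lesssim_\epsilon s^{-\epsilon}\Big(\sum_\sigma\|G_\sigma\|_{\bar p}^2\Big)^{1/2}.
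\]
\end{theorem}

Lemma~\ref{lem:dec} is a form of refined decoupling for planks; compare \cite[Theorem 2.1]{GHLW}, and see \cite{CLPY} for another weighted formulation. We derive it directly from Theorem~\ref{BD}.

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Ignore all cubes $\tau$ with $\U[\tau]=\emptyset$, and put
\[
J(\tau)=\int|F_{\U[\tau]}|^{\bar p}\,W_{\U[\tau]}^{1-\bar p/2}.
\]
Let $\theta\in\D_\delta$. Since $\sum_v|\varphi(\cdot-v)|\lesssim1$, the Cauchy--Schwarz inequality gives
\[
|F_{\U[\theta]}(z)|^2\lesssim\sum_{(\theta,v)\in\U[\theta]}m_{\theta,v}\,|\varphi(L_\theta z-v)|\lesssim_\epsilon W_{\U[\theta]}(z).
\]
Hence $J(\theta)\lesssim_\epsilon\int|F_{\U[\theta]}|^2\lesssim R^{n/2}m(\U[\theta])$.

Now let $\tau\in\D_s$, and let $k\leq R^{\epsilon/2}$ be a power of two with $s/k\geq\delta$. We claim that
\begin{equation}\label{step}
J(\tau)\lesssim_\epsilon k^\epsilon\sum_{\sigma\in\D_{s/k},\ \sigma\subset\tau}J(\sigma).
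\end{equation}
One passes from side $1$ to side $\delta$ in $O(1/\epsilon)$ such steps, with a total loss of $O_\epsilon(\delta^{-\epsilon})$. So the claim proves the lemma.

To prove \eqref{step}, put
\[
F_\sigma=F_{\U[\sigma]}\circ L_\tau^{-1},\qquad W_\sigma=W_{\U[\sigma]}\circ L_\tau^{-1},\qquad F=\sum_\sigma F_\sigma,\qquad W=\sum_\sigma W_\sigma .
\]
Recall that $L_\theta L_\tau^{-1}=L_{\theta'}$. Thus $F_\sigma$ has Fourier support in $N_{k^{-2}}(\Gamma_{\sigma'})$, where $\sigma'\in\D_{1/k}$ is the rescaled cube. Since $\|L_{\theta'}\|\lesssim1$ and $R^{-\epsilon}\leq k^{-2}$, each of the weights $U=W_\sigma$ and $U=W$ satisfies
\[
U(z)\lesssim_\epsilon(1+k^{-2}|z-u|)^N\,U(u)\qquad\text{for all }z,u\in\R^n.
\]
Fix a nonzero Schwartz function $\chi$ with Fourier support in the unit ball, and let $\chi_u(z)=\chi(k^{-2}(z-u))$. The last inequality, used in both directions, gives
\begin{equation}\label{average}
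\int|\chi_u(z)|^{\bar p}\,U(u)^{1-\bar p/2}\,du\sim_\epsilon k^{2n}\,U(z)^{1-\bar p/2}.
\end{equation}
Apply Theorem~\ref{BD} to the functions $\chi_uF_\sigma$, and then H\"older's inequality in $\sigma$:
\[
\|\chi_uF\|_{\bar p}^{\bar p}\lesssim_\epsilon k^\epsilon\Big(\sum_\sigma\|\chi_uF_\sigma\|_{\bar p}^2\Big)^{\bar p/2}
\leq k^\epsilon\,W(u)^{\bar p/2-1}\sum_\sigma W_\sigma(u)^{1-\bar p/2}\|\chi_uF_\sigma\|_{\bar p}^{\bar p}.
\]
Divide by $W(u)^{\bar p/2-1}$ and integrate in $u$, using \eqref{average} on both sides. Undoing the change of variables gives \eqref{step}.
\end{proof}

\section{Main geometric argument}\label{sec:geo}

From a point off a given light ray, at most one light ray leads to the given one. The next lemma is the version of this fact for planks.

\begin{lemma}\label{lem:ray}
Let $T'\in\T$, and let $B\subset S_j$ have diameter $O(K\rho)$. Consider the packets $T$ transverse to $T'$ such that $P_T$ meets $B$ and also meets $P_{T'}\cap S_k$ for some $k$ with $|k-j|\geq2$. Their total mass is $\lessapprox1$.
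\end{lemma}

\begin{proof}
The linear map $\pi(z)=\big(x+ta_{T'},\,z\cdot\gamma(a_{T'})\big)$ varies by $O(K\rho)$ on $B$ and on $P_{T'}$. Given such a $T$, choose $z\in P_T\cap B$ and $z'\in P_T\cap P_{T'}\cap S_k$. Put $u=(t'-t)/R$ and $b=a_T-a_{T'}$, so that $K^{-2}\leq|u|\leq1$ and $K^{-1}\leq|b|\lesssim1$. By \eqref{tube} and \eqref{null},
\[
\pi(z')-\pi(z)=R\big(-ub,\ \tfrac12u|b|^2\big)+O(\rho).
\]
So $X=ub$ and $Y=u|b|^2$ are determined by $B$ and $T'$ up to errors $O(K\rho/R)$. But $b=YX/|X|^2$, and this expression is $O_K(1)$-Lipschitz on the region $|X|\geq K^{-3}$, $|Y|\lesssim1$. Hence $a_T$ lies in a fixed ball of radius $O_K(\rho/R)=O_K(R^{2\epsilon}\delta)$. This leaves $\lessapprox1$ cubes $\theta\in\D_\delta$, and each carries mass $O(1)$ by \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $h_k(T)$ be the total mass of the packets $T'$ transverse to $T$ with $P_T\cap P_{T'}\cap S_k\neq\emptyset$. Let $h(T)=\max_kh_k(T)$, and choose an index $k(T)$ at which the maximum is attained. Define
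\[
\near=\{T:|k(T)-j|\leq1\},\qquad \far=\T\setminus\near .
\]
Each packet lies in at most three of the sets $\near$. For $B$ as in Lemma~\ref{lem:ray},
\begin{equation}\label{hair}
\sum_{T\in\far:\ P_T\cap B\neq\emptyset}m_T\,h(T)\lessapprox m .
\end{equation}
To see this, write $h(T)=h_{k(T)}(T)$ as a sum of masses $m_{T'}$, exchange the order of summation, and apply Lemma~\ref{lem:ray} to each $T'$.

Now consider the sum over triples. By symmetry we may restrict it to $h(T_3)\geq h(T_1)$, at the cost of a factor $2$. Fix $T_1$ and $T_2$ that occur in it, and note that $h(T_1)\geq m_{T_2}>0$. By \eqref{diam}, we may use \eqref{hair} with $B=P_{T_1}\cap P_{T_2}\cap S_j$. It shows that the possible $T_3$ have total mass $\lessapprox m/h(T_1)$. For fixed $T_1$, the possible $T_2$ have total mass at most $h_j(T_1)\leq h(T_1)$. The sum is therefore
\[
\lessapprox\sum_{T_1:\ h(T_1)>0}m_{T_1}\cdot h(T_1)\cdot\frac{m}{h(T_1)}\leq m^2.\qedhere
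\]
\end{proof}

\section{Trilinear estimate implies linear restriction}\label{sec:lin}

\subsection{The local estimate}
In this subsection
\[
p=p_n,\qquad \alpha=p-\frac nd,\qquad q=q_n:=\frac p\alpha .
\]
Then $q'=\frac dnp$, and
\begin{equation}\label{alpha}
2\leq2\alpha\leq1+\frac{p_0}2\leq p_0\leq p .
\end{equation}
Indeed, $\alpha=1$ when $n\leq5$. When $n>5$ we have $p=p_0$ and $\alpha>1$, and the second inequality is equivalent to $3+\frac4{n-1}\leq3+\frac4{n-2}$. In particular $2\leq q\leq p$.

For every power of four $R\geq1$, let $A(R)$ be the least constant such that
\[
\int_{0\leq t<R}|\E f|^p\leq A(R)\|f\|_2^{2\alpha}\qquad\text{for all $R$-normalized }f.
\]
By modulating $f$, we may replace $[0,R)$ by any interval of length $R$. Plancherel's theorem and $|\E f|\leq\|f\|_2\leq1$ give $A(R)\lesssim R$. We will show that
\begin{equation}\label{goal}
A(R)\lesssim_\epsilon R^\epsilon\qquad\text{for every }\epsilon>0 .
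\end{equation}
One rescaling lemma handles both a thin slab and a narrow sector. Its constant does not depend on $K$.

\begin{lemma}\label{lem:scale}
Let $f$ be $R$-normalized, $s\in\{1,1/K\}$, $\tau\in\D_s$ and $\U\subset\T[\tau]$. If $I$ is an interval of length $s^{-2}R/K^2$, then
\[
\int_{t\in I}|\E f_\U|^p\lesssim A(R/K^2)\big(\delta^dm(\U)\big)^\alpha .
\]
\end{lemma}

\begin{proof}
The support of $f_\U$ lies in $3\tau\times[\frac12,4)$. This set is a disjoint union of $3^{d+1}$ boxes $\sigma\times[\lambda,2\lambda)$, where $\sigma=a+s[0,1)^d$ is dyadic and $\lambda\in\{\frac12,1,2\}$. By \eqref{lorentz}, the contribution of one box to $\E f_\U(z)$ is
\[
\lambda s^d(\E g)(\lambda L_\sigma z),\qquad\text{where } g(\omega,r)=1_\Omega(\omega,r)f_\U(a+s\omega,\lambda r).
\]
By \eqref{mass}, $\|f_\U\|_{L^2(\theta\times\R)}^2\lesssim|\theta|$ for every dyadic cube $\theta\subset\R^d$ of side $\delta$, since at most $3^d$ directions contribute. The same then holds for dyadic cubes of side $sK\delta\geq\delta$. So $cg$ is $R/K^2$-normalized for some $c\sim1$. Moreover $\|g\|_2^2\lesssim s^{-d}\delta^dm(\U)$, and the last coordinate of $\lambda L_\sigma z$ ranges over an interval of length at most $2R/K^2$. Changing variables, we bound the integral by a constant times
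\[
s^{dp-n-d\alpha}A(R/K^2)\big(\delta^dm(\U)\big)^\alpha .
\]
The exponent of $s$ is zero.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Let $f$ be $R$-normalized, and take the partitions of Theorem~\ref{tri}. For $z\in S_j$ and $\tau\in\D_{1/K}$, put
\[
u_\tau=\E f_{\far[\tau]}(z)=\E f_{\T[\tau]}(z)-\E f_{\near[\tau]}(z).
\]
Choose $\tau_1$ to maximize $|u_\tau|$. Then choose $\tau_2$ to maximize it among the cubes not touching $\tau_1$, and $\tau_3$ among the cubes touching neither. The three cubes are separated, and
\[
\Big|\sum_\tau u_\tau\Big|\leq2\cdot3^d|u_{\tau_1}|+K^d|u_{\tau_3}|\leq2\cdot3^d|u_{\tau_1}|+K^d|u_{\tau_1}u_{\tau_2}u_{\tau_3}|^{1/3}.
\]
Since $\E f(z)=\E f_{\near}(z)+\sum_\tau u_\tau$, we obtain on $S_j$
\begin{align*}
|\E f|^p\lesssim{}&|\E f_{\near}|^p+\sum_\tau|\E f_{\near[\tau]}|^p+\sum_\tau|\E f_{\T[\tau]}|^p\\
&+K^{dp}\sum_{\tau_1,\tau_2,\tau_3\text{ separated}}\ \prod_{i=1}^3|\E f_{\far[\tau_i]}|^{p/3}.
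\end{align*}

Integrate over $S_j$ and sum in $j$. For the first two terms, use Lemma~\ref{lem:scale} with $s=1$ on each slab. The third term does not depend on $j$, and we use the lemma with $s=1/K$ and $I=[0,R)$. Since $\alpha\geq1$ and $\sum_jm(\near)\leq3m$, these three terms contribute
\[
\lesssim A(R/K^2)(\delta^dm)^\alpha\lesssim A(R/K^2)\|f\|_2^{2\alpha}.
\]
In the last term we may lower $p$ to $p_0$, because $|\E f_\U|\lesssim\|f_\U\|_2\lesssim1$ for every $\U$. By Theorem~\ref{tri} and \eqref{alpha}, this term contributes $\lessapprox\|f\|_2^{2\alpha}$. Thus, for $R\geq R_0(K,\epsilon)$,
\[
A(R)\leq C_0A(R/K^2)+C_{K,\epsilon}R^{C_1\epsilon},
\]
where $C_0,C_1>0$ depend only on $n$. Choose $K$ with $K^{2C_1\epsilon}\geq2C_0$. Induction on $R$, starting from $A(R)\lesssim R$ for $R<R_0$, gives $A(R)\lesssim_\epsilon R^{C_1\epsilon}$. As $\epsilon$ is arbitrary, \eqref{goal} follows.
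\end{proof}

We deduce that, for all $R\geq1$ and $\epsilon>0$,
\begin{equation}\label{local}
\|\E f\|_{L^p(B(0,R))}\lesssim_\epsilon R^\epsilon\|f\|_{L^q(\Omega)}.
\end{equation}
We may assume that $R\geq4$ is a power of four and that $\|f\|_q=1$. The part of $f$ where $|f|\leq R^{-n}$ or $|f|>R^n$ has $L^1$ norm at most $2R^{-n}$, so it contributes $O(1)$. The rest is a sum of $O(\log R)$ pieces $f_\lambda=f1_{\{\lambda/2<|f|\leq\lambda\}}$. Each $f_\lambda/\lambda$ is $R$-normalized, and $\|f_\lambda/\lambda\|_2^2\lesssim\lambda^{-q}$. So
\[
\int_{B(0,R)}|\E f_\lambda|^p\lesssim A(R)\lambda^{p-q\alpha}=A(R),
\]
which proves \eqref{local}.

\subsection{The global estimates}
The last step is the standard $\epsilon$-removal argument of Tao \cite{Tao1}, on which \cite{OW} also relies. Since it is usually stated for the sphere, we include a proof for the cone.

\begin{lemma}\label{lem:removal}
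The operator $\E$ is bounded from $L^{q_n}(\Omega)$ to $L^{\tilde p}(\R^n)$ for every $\tilde p>p_n$.
\end{lemma}

\begin{proof}
Write $p=p_n$ and $q=q_n$, and let $\|f\|_q=1$. We use only \eqref{local} and $2\leq q\leq p$.

\emph{Step 1: distant balls.} Let $H\geq2$ be an integer, and let $\{z_l\}$ be a set of at most $H$ points with mutual distances at least $\frac12H^{2n^2}$. We claim that
\begin{equation}\label{sparse}
\sum_l\int_{B(z_l,3H)}|\E f|^p\lesssim_\epsilon H^\epsilon .
\end{equation}
Put $\phi_l(\omega,r)=e^{irz_l\cdot\gamma(\omega)}$. Tile $\Omega$ by cubes $Q$ of side $H^{-n}$, and let $\Pi$ replace a function by its average on each $Q$. For $|z|\leq3H$,
\[
\E f(z_l+z)=\E(\phi_lf)(z)=\E\big(\Pi(\phi_lf)\big)(z)+O(H^{1-n}).
\]
The errors contribute $O(H^{n+1+(1-n)p})=O(1)$ to \eqref{sparse}.

Van der Corput's lemma gives $|\int_Qe^{irz\cdot\gamma(\omega)}\,d\omega\,dr|\lesssim|z|^{-1/2}$. Indeed, let $c>0$ be small. If $|t|\geq c^2|z|$, use the second derivative of the phase in $\omega_1$. If not, use the first derivative in a suitable $\omega_k$ when $|x|\geq c|z|$, and the first derivative in $r$ when $|x|<c|z|$. Hence $|\Pi(\phi_l\overline{\phi_{l'}})|\lesssim H^{n(n-1)-n^2}\leq1/H$ for $l\neq l'$. So the Gram matrix of the $\phi_l$ in $L^2(Q)$, with normalized measure, has norm $O(1)$. It follows that
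\[
\sum_l|\Pi(\phi_lf)|^q\leq\Big(\sum_l|\Pi(\phi_lf)|^2\Big)^{q/2}\lesssim\big(\Pi|f|^2\big)^{q/2}\leq\Pi|f|^q .
\]
Integrating and using $p\geq q$, we get $\sum_l\|\Pi(\phi_lf)\|_q^p\lesssim1$. Now \eqref{local} gives \eqref{sparse}.

\emph{Step 2: unions of cubes.} Let $X$ be a union of $M$ unit lattice cubes, and let $Z$ be the set of their centers. We claim that
\begin{equation}\label{cubes}
\int_X|\E f|^p\lesssim_\epsilon M^\epsilon .
\end{equation}
Fix an integer $k_0\geq2/\epsilon$. Put $H_0=nM$, $H_{k+1}=H_k^{2n^2}$ and $\nu_k(z)=\#(Z\cap B(z,H_k))$. For each $z\in Z$ we have $1\leq\nu_k(z)\leq M$, so there is a $k<k_0$ with $\nu_{k+1}(z)\leq M^{1/k_0}\nu_k(z)$. Among the points with a given $k$, choose a maximal $2H_k$-separated set $Z_k$. The balls $B(z,3H_k)$ with $z\in Z_k$ and $k<k_0$ cover $X$.

List $Z_k$ in decreasing order of $\nu_k$, and consider the predecessors $z'$ of a point $z$ with $|z'-z|<\frac12H_{k+1}$. The balls $B(z',H_k)$ are disjoint, lie in $B(z,H_{k+1})$, and each contain at least $\nu_k(z)$ points of $Z$. So there are at most $M^{1/k_0}$ such predecessors. Greedy coloring now splits $Z_k$ into at most $M^{1/k_0}+1$ sets, to each of which \eqref{sparse} applies with $H=H_k$. Hence $\int_X|\E f|^p\lesssim_{\epsilon'}k_0M^{1/k_0}H_{k_0}^{\epsilon'}$ for every $\epsilon'>0$. Taking $\epsilon'$ small in terms of $k_0$ proves \eqref{cubes}.

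\emph{Step 3: level sets.} We have $|\E f|\leq1$ and $|\nabla\E f|\lesssim1$. So for $0<\lambda<1$, each unit lattice cube meeting $\{|\E f|>\lambda\}$ contributes $\gtrsim\lambda^{p+n}$ to $\int|\E f|^p$. By \eqref{cubes} with exponent $\frac12$, there are $O(\lambda^{-2(p+n)})$ such cubes. Applying \eqref{cubes} to their union gives $|\{|\E f|>\lambda\}|\lesssim_\epsilon\lambda^{-p-\epsilon}$ for every $\epsilon>0$. Integration in $\lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainpq}]
Let $p>p_n$. Since $p>q_n$, Lemma~\ref{lem:removal} and H\"older's inequality give $\|\E f\|_p\lesssim_p\|f\|_{q_n}\leq\|f\|_p$. This is Theorem~\ref{main}.

Suppose in addition that $q'<\frac dnp$; we may assume $p<\infty$. For $p_n<\tilde p<p$, interpolate Lemma~\ref{lem:removal} with the trivial bound from $L^1$ to $L^\infty$. This shows that $\E$ maps $L^{\tilde q}(\Omega)$ to $L^p(\R^n)$, where
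\[
\tilde q'=q_n'\,\frac{p}{\tilde p}=\frac dn\,p\cdot\frac{p_n}{\tilde p}.
\]
If $\tilde p$ is close to $p_n$, then $\tilde q'\geq q'$, that is, $\tilde q\leq q$. H\"older's inequality now gives Theorem~\ref{mainpq}.
\end{proof}

\end{document}
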